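\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Finite-time blow-up and the critical dimension for continuous
fragmentation-coagulation equations with matrix diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider particles that break up and merge while they diffuse in $\R^d$ with a size-dependent diffusion matrix. We prove that in every dimension $d\ge3$ a smooth solution can blow up in finite time, even if all rates are bounded and the diffusion is uniformly elliptic and constant in space. Blow-up also occurs for arbitrary prescribed power-law bounds on the decay of the diffusion, the growth of the fragmentation and the decay of the coagulation kernel. For $d\le2$, bounded rates and measurable uniformly elliptic diffusion always give global solutions. Thus large-data global solvability holds throughout this class of coefficients if and only if $d\le2$.
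\end{abstract}

\section{Introduction}\label{sec1}

This paper concerns the global solvability of the Cauchy problem
\begin{subequations}\label{eq:main}
\begin{equation}
u_t=\mathcal Au+\mathcal Bu+\mathcal C(u),\qquad u(0)=u_0,
\end{equation}
for $u=u(x,\xi,t)$, $x\in\R^d$, $\xi\in\R_+:=(0,\infty)$, where
\begin{align}
\mathcal Au&:=\nabla^T\alpha(x,\xi)\nabla u,\\
\mathcal Bu&:=\mathcal B^+u-\beta u
:=\int_\xi^\infty\gamma(\xi,\eta)\beta(x,\eta)u(x,\eta)\,d\eta-\beta(x,\xi)u(x,\xi),\\
\mathcal C(u)&:=\mathcal C^+(u)-\mathcal C^-(u)\nonumber\\
&:=\tfrac12\int_0^\xi\varkappa(x,\eta,\xi-\eta)u(x,\eta)u(x,\xi-\eta)\,d\eta
-u(x,\xi)\int_0^\infty\varkappa(x,\xi,\eta)u(x,\eta)\,d\eta .
\end{align}
\end{subequations}
The unknown is the density of particles of size $\xi$ at the point $x$. The particles diffuse with a symmetric positive definite matrix $\alpha$, break at rate $\beta$ into fragments distributed according to $\gamma$, and merge at rate $\varkappa$; see \cite{BLL} for background. The natural a priori estimates control the local number density
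\[
N(x,t):=\int_0^\infty u(x,\xi,t)\,d\xi
\]
only in $L^1(\R^d)$. Since $\mathcal C$ is quadratic and local in $x$, this does not suffice to continue a solution. One has to decide whether $N$ can concentrate in space.

The question goes back to Amann \cite{Am}. For bounded rates and uniformly elliptic diffusion he proved local well-posedness in every dimension, and global existence if $d=1$ or if the diffusion does not depend on the size. Later global results for the continuous model rest on further hypotheses. Amann and Walker \cite{AW} treat small data without fragmentation. Lauren\c cot and Mischler \cite{LM} construct weak solutions under detailed balance or a monotonicity condition on $\varkappa$. Norris \cite{No} treats pure coagulation with a scalar diffusivity that decreases with the size. Recently Shindin \cite{Sh} developed a local theory for diffusion matrices that may vanish at large sizes and for unbounded rates, with the coagulation dominated by the fragmentation. He obtained large global solutions in all dimensions for a range of power rates, provided $\alpha$ is a non-increasing multiple of the identity.

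The regularity theory of the discrete model also relies on scalar diffusion, through heat kernel comparison \cite{HR} or duality \cite{CDF,BDF}. Bouton \cite{Bo} proved global regularity for non-degenerate scalar diffusivities, for linearly growing kernels if $d\le2$ and for decaying rates if $d\le4$. For finitely many species and scalar diffusion, quadratic systems with control of mass are globally regular in every dimension \cite{CGV,FMT}. All these results are positive. We know of no earlier example of blow-up for \eqref{eq:main} with bounded rates and uniformly elliptic diffusion.

We show that for diffusion matrices the question left open in \cite{Am} has a negative answer in every dimension $d\ge3$, and a positive answer in the remaining dimension $d=2$. The counterexample has smooth coefficients that are independent of $x$ and $t$, and it needs no fragmentation. It can also be arranged with a fragmentation rate that grows, and a coagulation kernel that decays, like any given powers. Hence no power-law domination of coagulation by fragmentation makes the local theory of \cite{Sh} global.

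Pure coagulation among finitely many sizes never blows up, because each size is produced only from smaller ones. The singularity must therefore come from an infinite cascade. If $n$ particles occupy a ball of radius $r$, the ratio of the diffusion time to the coagulation time is $nr^{2-d}$. So a cascade can be sustained if each of its stages delivers a fraction much larger than $r^{d-2}$ of its particles into a parabolic cylinder that is smaller by the factor $r$. We achieve a fraction $r^{s}$, with $s>0$ as small as we wish, in three steps.

First, we allow particles to be discarded at will, that is, we construct subsolutions. Concentration in space is produced by $d$ successive reaction fronts. Concentration in time is produced by a chain of $O(|\ln r|)$ reactions that delays early particles and lets late ones pass. Second, we show that the discarding can be carried out by coagulation itself. A very small population of auxiliary particles determines its position and the time by sampling its surroundings, and absorbs the surplus. Third, a compactness argument shows that finitely many such stages suffice for the whole cascade. This gives uniform ellipticity and a bounded kernel.

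Several ideas come from elsewhere. A machine that rebuilds itself at a smaller scale is the scheme of Tao's blow-up for an averaged Navier--Stokes equation \cite{Ta}. Thin reaction zones between segregated reactants were described by G\'alfi and R\'acz \cite{GR}. Pierre and Schmitt \cite{PS} obtained blow-up for mass-dissipating systems starting from differential inequalities. Emulating prescribed kinetics by bimolecular reactions with widely separated concentrations is familiar in molecular programming \cite{SSW}.

Section~\ref{sec2} states the results. The subsolutions are built in Section~\ref{sec3} and turned into solutions in Section~\ref{sec4}. The cascade is assembled in Section~\ref{sec5}. Section~\ref{sec6} treats $d\le2$, and Section~\ref{sec7} contains closing remarks.

\section{Assumptions and main results}\label{sec2}

\subsection{Notation}

For $1\le p\le\infty$ and $\ell\ge0$, let $X^p_\ell$ be the space with norm
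\[
\|u\|_{X^p_\ell}:=\Bigl\|\int_0^\infty(1+\xi)^\ell|u(\cdot,\xi)|\,d\xi\Bigr\|_{L^p(\R^d)}.
\]
We write $S(t)$ for the operator that acts, for each $\xi$, as the semigroup generated by $\nabla^T\alpha(\cdot,\xi)\nabla$. The letter $C$ denotes positive constants that may change between occurrences, $I$ is the identity matrix and $\one_E$ is the indicator of $E$. Cutoff functions take values in $[0,1]$.

A \emph{mild solution} on $[0,T)$ is a measurable $u\ge0$ such that $\|u(t)\|_{X^1_1}+\|u(t)\|_{X^2_1}$ is locally bounded on $[0,T)$ and
\begin{equation}\label{eq:mild}
u(t)=S(t)u_0+\int_0^tS(t-\tau)\bigl[\mathcal Bu+\mathcal C(u)\bigr](\tau)\,d\tau ,
\end{equation}
where each gain and loss term gives an a.e.\ finite integral. It is \emph{bounded} if $\|u(t)\|_{X^\infty_1}$ is locally bounded as well.

\subsection{Assumptions}

All coefficients are measurable, $\beta,\gamma,\varkappa\ge0$, $\varkappa$ is symmetric in the two sizes, and
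\begin{equation}\label{eq:gamma}
\gamma(\xi,\eta)=0\quad\text{for }\xi>\eta,\qquad \int_0^\eta\xi\gamma(\xi,\eta)\,d\xi=\eta .
\end{equation}
By \emph{bounded rates and uniformly elliptic diffusion} we mean that, for some $C_0\ge1$,
\begin{equation}\label{eq:bdd}
C_0^{-1}I\le\alpha\le C_0I,\qquad \beta,\varkappa\le C_0,\qquad
\beta(x,\eta)\int_0^\eta\gamma(\xi,\eta)\,d\xi\le C_0(1+\eta).
\end{equation}

\subsection{Main results}

\begin{theorem}\label{thm:blow}
Let $d\ge3$, $1<p\le2$ and $\theta_\alpha,\theta_\beta,\theta_\varkappa,\beta_0\ge0$. There exist $x$-independent $C^\infty$ coefficients $\alpha,\beta,\varkappa$, with $\alpha$ diagonal, and a kernel $\gamma$ satisfying \eqref{eq:gamma}, such that
\begin{equation}\label{eq:power}
\begin{gathered}
C^{-1}I\le(1+\xi)^{\theta_\alpha}\alpha(\xi)\le CI,\qquad
C^{-1}\beta_0\le(1+\xi)^{-\theta_\beta}\beta(\xi)\le C\beta_0,\\
\varkappa(\xi,\eta)\le(1+\xi+\eta)^{-\theta_\varkappa},\qquad \gamma(\xi,\eta)\le4/\eta ,
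\end{gathered}
\end{equation}
and such that the following holds for some $0<T<\infty$ and some Schwartz function $u_0\ge0$ which vanishes for $\xi$ outside a compact subset of $\R_+$.
\begin{itemize}
\item[(i)] Problem \eqref{eq:main} has a mass-conserving mild solution on $[0,T)$ that is locally bounded in $X^1_\ell\cap X^\infty_\ell$ for every $\ell$. If $\beta_0=0$, it is of class $C^\infty$.
\item[(ii)] Every mild solution on $[0,T)$ with datum $u_0$ satisfies
\[
\lim_{t\to T^-}\|N(t)\|_{L^p(\R^d)}=\infty .
\]
In particular, no mild solution with this datum exists on a longer interval.
\end{itemize}
\end{theorem}

For $\theta_\alpha=\theta_\beta=0$ these coefficients satisfy \eqref{eq:bdd}. For $\theta_\alpha,\theta_\beta,\beta_0>0$ they satisfy the standing hypotheses (2.1)--(2.6) of \cite{Sh}. So the assumption in \cite[Theorem~2.3]{Sh} that $\alpha$ is a non-increasing scalar cannot be replaced by two-sided power bounds on a matrix, whatever the exponents.

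The restriction $d\ge3$ is necessary.

\begin{theorem}\label{thm:glob}
Let $d\le2$ and assume \eqref{eq:gamma} and \eqref{eq:bdd}. For every non-negative $u_0\in X^1_1\cap X^\infty_1$, problem \eqref{eq:main} has a unique bounded mild solution on $[0,\infty)$, and this solution conserves mass.
\end{theorem}

\begin{corollary}
Problem \eqref{eq:main} is globally solvable for all coefficients satisfying \eqref{eq:gamma}--\eqref{eq:bdd} and all non-negative $u_0\in X^1_1\cap X^\infty_1$ if and only if $d\le2$.
\end{corollary}

In Sections~\ref{sec3}--\ref{sec5} we assume $d\ge3$.

\section{Concentrating subsolutions}\label{sec3}

A \emph{line of length $\Lambda$} consists of the sizes $1,\dots,\Lambda$, diagonal matrices $0\le A_i\le I$ for $i<\Lambda$ with $A_1=0$, and a set of reactions $i+j$ with $i+j\le\Lambda$. A reaction with rate constant $k_{ij}$ occurs at the rate $k_{ij}c_ic_j$, where $c_i$ is the density of size $i$. We write $Q_i(c)$ for the net production of size $i$, and $\Lo_i:=\nabla^TA_i\nabla$. The size $\Lambda$ does not react, and $Q_\Lambda(c)$ is the \emph{output}. Degenerate matrices are allowed here. They are removed in Section~\ref{sec4}.

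Let $F$ be a positive multiple of the indicator of a closed box in $\R^{d+1}$. A \emph{subsolution with source $F$} is a family of continuous functions $c_i\ge0$ on $\R^{d+1}$, supported in this box, such that
\begin{equation}\label{eq:sub}
(\partial_t-\Lo_i)c_i\le Q_i(c)+\delta_{i1}F,\qquad 1\le i<\Lambda,
\end{equation}
in distributions. Densities that we do not mention are zero. We write $F\xrightarrow{\Lambda}F'$ if some line of length $\Lambda$ has a subsolution with source $F$ and output at least $F'$. We use two rules.

\emph{Composition.} If $F\xrightarrow{\Lambda}F'\xrightarrow{\Lambda'}F''$, then $F\xrightarrow{\Lambda\Lambda'}F''$. To see this, run the second line on the multiples of $\Lambda$.

\emph{Scaling.} If $c$ is a subsolution, so is $\lambda\tau\,c(x_1/l_1,\dots,x_d/l_d,t/\tau)$, after the rate constants are divided by $\lambda\tau^2$ and the $n$-th entry of each $A_i$ is multiplied by $l_n^2/\tau$. The source and the output undergo the same change of variables and are multiplied by $\lambda$.

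\subsection{Concentration in space}

\begin{lemma}\label{lem:space}
There is $C$ such that, for all $0<r\le\frac14$,
\[
\one_{[-1,1]^{d+1}}\xrightarrow{\ 7\ }(Cr)^{-1}\one_{[-r,r]\times[-\frac12,\frac12]^{d}},
\]
using only the matrices $0$ and $\operatorname{diag}(1,0,\dots,0)$.
\end{lemma}

\begin{proof}
Take smooth cutoffs $\phi_1,\phi_2,\phi_3$ supported in $(-1,1)^{d+1}$, each equal to one on the support of the next, with $\phi_3=1$ on $[-\frac12,\frac12]^{d+1}$. Let $\Psi(y)$ equal $0$ for $y\le-2$, $(y+2)^2/8$ for $|y|\le2$, and $y$ for $y\ge2$. Then $\Psi\in C^{1,1}$, $0\le\Psi'\le1$, and
\[
\Psi(y)\Psi(-y)=\tfrac1{64}(4-y^2)_+^2\le\Psi''(y)\quad\text{a.e.}
\]
Let the sizes $3$ and $4$ diffuse in $x_1$ only, and let the others be immobile. Put $k_{11}=k_{12}=k_{22}=1$, $k_{34}=\eps^{-7}r^{-3}$ and
\[
c_1=\eps\phi_1,\quad c_2=\eps^3\phi_2,\quad
c_3=\eps^7\phi_3\,r\Psi(x_1/r),\quad c_4=\eps^7\phi_3\,r\Psi(-x_1/r).
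\]
For $i=1$, the time derivative and the loss add up to at most $C\eps$, while the source is $1$. For $i=2$ they add up to at most $C\eps^3$, while the gain is $\eps^2$ on the support of $c_2$. Next, with $C$ independent of $r$,
\[
(\partial_t-\partial_{x_1}^2)c_3\le C\eps^7-\eps^7r^{-1}\phi_3\Psi''(x_1/r)\le C\eps^7-k_{34}c_3c_4,
\]
and the same bound holds for $c_4$. The gains of the sizes $3$ and $4$ are at least $\eps^6$ on the support of $\phi_3$. So \eqref{eq:sub} holds for a small $\eps$ independent of $r$. The output $k_{34}c_3c_4$ is at least $\frac9{64}\eps^7r^{-1}$ on the stated box.
\end{proof}

\subsection{Concentration in time}

In the next lemma a flux $F$ enters a short-lived state $B$. While a gate $g$ is open, the particles are diverted into a waiting state $W$. After the gate has closed they pass through at once. The outgoing flux is then higher and shorter than the incoming one.

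\begin{lemma}\label{lem:gate}
Let $0<\sigma<1$. There exist $\lambda,q,k>1$ and $\eps,\eps'>0$ with the following property. Put $g(\tau):=\min\{1,(1-k^2(\tau-\eps))_+\}$. If $B,W\ge0$ satisfy
\[
B'=F-(k^2g+k)B,\qquad W'=k^2gB-\lambda W,\qquad F\ge e^{-\tau}\qquad(\tau\ge0),
\]
then $kB+\lambda W\ge q^\sigma e^{-q(\tau-\eps')}$ for $\tau\ge\eps'$.
\end{lemma}

\begin{proof}
Choose $\lambda>1$ with $\ln\lambda>\sigma(\lambda-1)$, and set
\[
w:=\int_0^\eps e^{-(\lambda-1)\tau}d\tau,\qquad q:=\frac{1+\lambda w}{1+w},\qquad
M:=e^{-\eps}(1+w)\lambda^{w/(1+w)} .
\]
Then $\ln q=(\lambda-1)\eps+O(\eps^2)$ and $\ln M=\eps\ln\lambda+O(\eps^2)$. Fix $\eps$ so that $M>q^\sigma$, put $\eps':=\eps+k^{-1/2}$, and let $k\to\infty$.

On $[0,\eps]$ we have $(k^2+k)B\ge e^{-\tau}(1-e^{-(k^2+k)\tau})$. Hence $W(\eps)\ge(1-o(1))e^{-\eps}w$. Since $g=0$ after the time $\eps+k^{-2}$, we also have $kB\ge(1-o(1))e^{-\tau}$, uniformly for $\tau\ge\eps'$. For such $\tau$ the weighted inequality between the arithmetic and geometric means gives
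\[
kB+\lambda W\ge(1-o(1))e^{-\eps}\bigl[e^{-(\tau-\eps)}+w\lambda e^{-\lambda(\tau-\eps)}\bigr]
\ge(1-o(1))Me^{-q(\tau-\eps)} .
\]
The claim follows for large $k$.
\end{proof}

A chain of $m$ gates amplifies the flux exponentially in $m$. Supplying the collision partners for the chain costs only a power of $m$.

\begin{lemma}\label{lem:time}
Let $0<\sigma<1$ and let $q$ be as above. There is $C$ such that for every $m\ge1$
\[
\one_{[-1,1]^{d+1}}\xrightarrow{\ \Lambda\ }C^{-1}m^{-4}q^{\sigma m}\,\one_{[-\frac12,\frac12]^d\times\mathcal I},
\]
where $\mathcal I$ is an interval of length $C^{-1}q^{-m}$, $\Lambda=(m+2)(2m+3)-1$, and all $A_i=0$.
\end{lemma}

\begin{proof}
We first construct a subsolution that depends on $t$ only, with source $1$.

(a) Let $L:=2m+3$, $\rho:=(57L^3)^{-1}$ and $n_0:=\rho/(4m+2)$. Write $[i]$ for the size $i$, and name the following sizes:
\[
\mathsf W_0:=[L-1],\qquad \mathsf B_j:=[(j+1)L-1],\qquad \mathsf W_j:=[(j+1)L+j]\qquad(j\ge1).
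\]
The reactions and their rate constants are, for $1\le i<L$ and $1\le j\le m$,
\[
\begin{array}{ll@{\qquad}ll}
{[1]}+[i]\to[i+1], & 6L^2/\rho; & \mathsf W_0+[L]\to\mathsf B_1, & 1/\rho;\\[2pt]
\mathsf B_j+[j+1]\to\mathsf W_j, & q^{j-1}k^2/\rho; & \mathsf B_j+[L]\to\mathsf B_{j+1}, & q^{j-1}k/\rho;\\[2pt]
\mathsf W_j+[L-j-1]\to\mathsf B_{j+1}, & q^{j-1}\lambda/\rho. & &
\end{array}
\]
The sizes $1$, $j+1$, $L-j-1$, $L-1$, $L$, $\mathsf B_j$, $\mathsf W_j$ are all distinct. The output size is $\mathsf B_{m+1}=[\Lambda]$.

(b) On $[-1,0]$ we build a stock of the sizes $i\le L$. Divide the interval into $L$ equal parts. Let $c_i$ rise linearly from $0$ to $(3-i/L)\rho$ during the $i$-th part, and then stay constant. For $i\ge2$, once $c_i$ has started to rise,
\[
Q_i(c)\ge\frac{6L^2}{\rho}\cdot2\rho\cdot\frac\rho L-9\rho\ge3L\rho\ge c_i' .
\]
Also $c_1'-Q_1(c)\le3L\rho+54L^3\rho\le1$. Thus \eqref{eq:sub} holds.

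Next we lower the densities linearly, $c_1$ to $0$, $c_{L-1}$ to $n_0$, and the other $c_i$ with $i\le L$ to $\rho$. Each drops by at least $\rho$, so \eqref{eq:sub} holds if this is done fast enough. From now on $c_1=0$.

(c) We describe the next phase in an auxiliary time $\tau\ge0$. Put $\tau_1:=0$, $\tau_{j+1}:=\tau_j+\eps'q^{1-j}$ and $g_j(\tau):=g(q^{j-1}(\tau-\tau_j))$. Let $F_1:=W_0:=n_0e^{-\tau}$ and, with $B_j(0)=W_j(0)=0$ for $1\le j\le m$,
\begin{gather*}
B_j'=F_j-q^{j-1}(k^2g_j+k)B_j,\qquad W_j'=q^{j-1}(k^2g_jB_j-\lambda W_j),\\
F_{j+1}:=q^{j-1}(kB_j+\lambda W_j).
\end{gather*}
Lemma~\ref{lem:gate}, rescaled, gives by induction
\begin{equation}\label{eq:flux}
F_{j+1}(\tau)\ge n_0q^{\sigma j}e^{-q^j(\tau-\tau_{j+1})},\qquad\tau\ge\tau_{j+1}.
\end{equation}
Let $\Sigma:=\sum_{j\le m+1}F_j+\sum_{j\le m}q^{j-1}k^2g_jB_j$ be the total reaction flux. Integration of the equations shows that each of these $2m+1$ terms has integral at most $n_0$, and that $B_j\le n_0$. Hence $\phi(\tau):=\rho-\int_0^\tau\Sigma$ lies in $[\rho/2,\rho]$.

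Define the true time by $d\tau/dt=\phi/\rho$. Give $\mathsf B_j$ and $\mathsf W_j$ the densities $B_j$ and $W_j$, give $[j+1]$ the density $\phi g_j$, and give $[L-j-1]$ and $[L]$ the density $\phi$. Then \eqref{eq:sub} holds with equality for $\mathsf B_j$ and $\mathsf W_j$. It holds for the sizes with density $\phi$, because $\phi'=-\Sigma$. For $[j+1]$ we need
\[
-\Sigma g_j+\phi g_j'\le-q^{j-1}k^2g_jB_j .
\]
This is clear where $g_j\in\{0,1\}$. Elsewhere $g_j'=-q^{j-1}k^2$, and the inequality follows from $B_j\le n_0\le\phi$.

By \eqref{eq:flux}, the output is at least $n_0q^{\sigma m}/(2e)$ while $0\le\tau-\tau_{m+1}\le q^{-m}$, and this lasts at least $q^{-m}$ in true time. After that we lower all densities linearly to zero, fast enough to preserve \eqref{eq:sub}. The total duration is bounded independently of $m$, so a fixed affine change of time places the construction in $[-1,1]$. Note that $n_0\ge C^{-1}m^{-4}$.

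(d) Finally, replace $c_i(t)$ by $\chi_i(x)c_i(t)$. Here the cutoffs $\chi_i$ are supported in $[-1,1]^d$, equal one on $[-\frac12,\frac12]^d$, and satisfy $\chi_j=1$ on $\operatorname{supp}\chi_i$ for $j<i$. On $\operatorname{supp}\chi_i$ the gain of size $i$ is unchanged and its loss rate per particle does not increase. So \eqref{eq:sub} persists.
\end{proof}

\begin{proposition}\label{prop:sub}
Let $0<\sigma<1$, $F_0>0$, and finitely many non-negative $\psi_j\in C_c^\infty(\R^{d+1})$ be given. There exist $q>1$ and $\eps_0,\eps_1,C>0$ such that for every $m\ge1$ there is an integer $\Lambda\le Cm^2$ with the following property. If
\[
0<r\le\eps_0,\qquad h:=\eps_0q^{-m},\qquad\mu:=\eps_1r^{-d}m^{-4}h^{-\sigma},
\]
then some line of length $\Lambda$ has, for each $j$, a subsolution $\bar c_j$ with source $F_0\one_{[-2,2]^{d+1}}$ and output exactly $\mu\psi_j^2(x/r,t/h)$.
\end{proposition}

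\begin{proof}
Start from $F_0\one_{[-1,1]^{d+1}}$. Apply Lemma~\ref{lem:space}, with $r':=r/(4\eps_0)$ in place of $r$, successively in the directions $x_1,\dots,x_d$, each time rescaled to the current box. The diffusivity in the $n$-th step is $2^{1-n}\le1$. The output is at least $C^{-1}(r')^{-d}$ on $[-2^{1-d}r',2^{1-d}r']^d\times[-2^{-d},2^{-d}]$. Now apply Lemma~\ref{lem:time}, and translate time so that the output box is centred at the origin. If $\eps_0$ is small, this box contains the supports of all $\psi_j(x/r,t/h)$. If $\eps_1$ is then small, the output on this box is at least $3\mu\max_j\|\psi_j\|_\infty^2+\mu$.

Compose with a last line of length $2$, with the single reaction $1+1$ and with
\[
c_1=(\mu/k_{11})^{1/2}\psi_j(x/r,t/h).
\]
Its output is the required one. Since $\partial_tc_1-Q_1(c)=2\mu\psi_j^2(x/r,t/h)+O(k_{11}^{-1/2})$, it is a subsolution for large $k_{11}$. The total length $2\cdot7^d[(m+2)(2m+3)-1]$ does not depend on $r$.
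\end{proof}

\section{The realization of subsolutions}\label{sec4}

In this section we build finite coagulation systems that turn every source close to a reference source into a smaller and stronger source of the same kind. We work on $\Omega:=\R^d\times(-\infty,0]$ and put $U_R:=[-R,R]^d\times[-R,0]$.

\subsection{Auxiliary estimates}

Let $\varrho:=1+|x|^2+(4d+5)|t|$ and $\|g\|_{(k)}:=\|\varrho^kg\|_{L^\infty(\Omega)}$. Let $E$ be the space of continuous functions with $\|g\|_{(d)}<\infty$. For a constant matrix $0\le A\le I$ put
\[
\G_Ag(t):=\int_{-\infty}^te^{(t-\tau)\nabla^TA\nabla}g(\tau)\,d\tau .
\]
Direct differentiation gives $(\partial_t-\nabla^TA\nabla)\varrho^{-d}\ge\varrho^{-d-1}$. Therefore
\begin{equation}\label{eq:green}
\|\G_Ag\|_{(d)}\le\|g\|_{(d+1)},\qquad\|\nabla\G_Ig\|_\infty\le C\|g\|_{(d+1)},
\end{equation}
where the second bound follows from $\|\nabla e^{t\Delta}\|_{L^\infty\to L^\infty}\le Ct^{-1/2}$.

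A \emph{triangular system} is a finite system
\begin{equation}\label{eq:tri}
(\partial_t-\Lo_i)c_i=f_i+Q_i(c)-V_ic_i,\qquad
Q_i(c)=\sum_{j,k<i}g_{ijk}c_jc_k-c_i\sum_jl_{ij}c_j ,
\end{equation}
with constants $g_{ijk},l_{ij}\ge0$, constant matrices $0\le A_i\le I$, and bounded continuous $V_i\ge0$. The sources satisfy $f_i\ge0$ and $\|f_i\|_{(d+1)}<\infty$, and $f_i=0$ unless $A_i=I$. A solution is a family $c_i\in E$ such that $c_i$ equals $\G_{A_i}$ applied to the right-hand side.

\begin{lemma}\label{lem:tri}
(i) System \eqref{eq:tri} has a unique solution. It is non-negative, and its norm in $E$ is bounded in terms of the $g_{ijk}$ and $\|f_i\|_{(d+1)}$ only. If $f=0$ for $t<t_0$, then $c=0$ for $t\le t_0$.

(ii) Let the $V_i$ have compact support. Let $c^n$ be bounded in $E$ and solve \eqref{eq:tri} with matrices $A_i^n\to A_i$, sources $f_i^n$, and additional terms $R_i^n$ on the right-hand side. If $\G_If_i^n\to\G_If_i$ uniformly and $\|R_i^n\|_{(d)}\to0$, then $c^n\to c$ uniformly on $\Omega$.
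\end{lemma}

\begin{proof}
(a) The propagator of $\Lo_i-V_i$ is positive and dominated by that of $\Lo_i$. On $\{t\le t_1\}$ we have $\|c_jc_k\|_{(d+1)}\le(1+|t_1|)^{1-d}\|c_j\|_{(d)}\|c_k\|_{(d)}$. By \eqref{eq:green}, the contraction principle gives a solution for $t\le t_1$ if $|t_1|$ is large. Positivity follows by induction on $i$. So does the a priori bound, from
\[
\|c_i\|_{(d)}\le\|f_i\|_{(d+1)}+\sum_{j,k<i}g_{ijk}\|c_j\|_{(d)}\|c_k\|_{(d)} .
\]
Hence the solution extends to $t=0$. On bounded subsets of $E$,
\begin{equation}\label{eq:lip}
|Q(c)-Q(c')|\le C(1+|t|)^{-d}|c-c'| .
\end{equation}
The weight is integrable in time, so Gronwall's inequality gives uniqueness and the last claim of (i).

(b) For $g\in E$ we have $\G_{A_i^n}g\to\G_{A_i}g$ uniformly, because $g$ is uniformly continuous and $\|g(t)\|_\infty$ is integrable. Thus
\[
c_i^n-c_i=o(1)+\G_{A_i^n}\bigl[Q_i(c^n)-Q_i(c)-V_i(c_i^n-c_i)\bigr]
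\]
uniformly on $\Omega$. Now (ii) follows from \eqref{eq:lip} and Gronwall's inequality.
\end{proof}

\subsection{Sources that carry coordinates}\label{sec4.2}

We use several input species, labelled by $j\in\{*,0,1,\dots,d+3\}$. Let $\psi\in C_c^\infty(\R^{d+1})$ be non-negative and positive exactly on $(-8,8)^d\times(-8,-7)$. Put
\[
a^\circ:=\G_I\psi^2,\qquad P(x,t):=\int_{-\infty}^t a^\circ(x,\tau)^2\,d\tau .
\]
Then $a^\circ>0$ for $t>-8$, and $a^\circ=0$ otherwise. Let $\chi(x)$ be a smooth cutoff supported in $[-7,7]^d$ and equal to one on $[-6,6]^d$. Let $\zeta(t)$ increase smoothly from $0$ to $1$, with $\zeta'$ compactly supported in $(-8,-7)$. Set $\omega_*=\omega_0=\omega_1:=0$ and
\[
(\omega_2,\dots,\omega_{d+3}):=\eps_2\chi\,(\zeta,\zeta^2,\zeta x_1,\dots,\zeta x_d),\qquad
f_j^\circ:=(\partial_t-\Delta)\Bigl(a^\circ+\frac{\partial_t\omega_j}{a^\circ}\Bigr).
\]
The difference $f_j^\circ-\psi^2$ is supported in a fixed compact subset of $\{\psi>0\}$. So for a small fixed $\eps_2>0$ we have $f_j^\circ=\psi_j^2$, with $0\le\psi_j\in C_c^\infty$ supported in $\{-8\le t\le-7\}$. These are the reference sources.

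To non-negative fields $a_j\in E$ we attach the \emph{signals} $s=(s_0,\dots,s_{d+3})$ and the function $y_0$:
\begin{equation}\label{eq:signals}
s_l:=\int_{-\infty}^ta_0a_l\,d\tau\quad(l\ge1),\qquad
s_0:=\int_{-\infty}^ta_0s_1\,d\tau,\qquad y_0:=\int_{-\infty}^ta_*s_1\,d\tau .
\end{equation}
Let $|s|:=\sum_ls_l$. Where $|s|>0$, the vector $\hat s:=s/|s|$ lies in the standard simplex. Since $s_1$ is non-decreasing in $t$, we have $y_0\le Cs_1$. Expressions $y_0v(\hat s)$ are set equal to zero where $|s|=0$.

The next lemma says that the proportions of the signals determine the position and the time.

\begin{lemma}\label{lem:coord}
There exist $\delta,\underline a>0$ with the following property. Suppose that $a_j=\G_I\tilde f_j\ge0$ and $\|\tilde f_j-f_j^\circ\|_{(d+1)}\le2\delta$ for all $j$. Then $a_j\ge2\underline a$ on $U_6$. Moreover, every continuous $V\ge0$ on $\Omega$ that vanishes outside $U_5$ has the form $V=y_0v(\hat s)$, with $v\ge0$ continuous on the simplex.
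\end{lemma}

\begin{proof}
(a) By \eqref{eq:green}, $a_j$ differs from the reference field $\G_If_j^\circ$ by at most $2\delta\varrho^{-d}$, and their gradients differ by at most $C\delta$. The reference fields equal $a^\circ>0$ on $U_6$, which gives the first claim. It also follows that the signals are within $C\delta$ of their reference values in $C^1(\Omega)$.

Put $R:=(s_l/s_1-1)_{l\ge2}$. Its reference value is $R^\circ=(\omega_l/P)_{l\ge2}$. On $U_6$ we have $R^\circ=\eps_2P^{-1}(1,1,x)$. This is a smooth embedding, because $\partial_tP>0$. As $U_6$ is compact and convex, $R$ is injective on $U_6$ for small $\delta$.

Suppose that $R^\circ(x',t')=R^\circ(x,t)$, where $(x,t)\in U_6$ and $P(x',t')>0$. Comparing components gives in turn $\chi(x')\zeta(t')>0$, $\zeta(t')=1$, $x'=x$ and $P(x,t')=P(x,t)$. Hence $(x',t')=(x,t)$.

(b) For some $\eps_3>0$ and all small $\delta$, we have $s_0\ge2\eps_3s_1>0$ on $U_5$. At any point of $\Omega$ where $s_0\ge\eps_3s_1>0$,
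\[
\eps_3\le\int_{-\infty}^ta_0\,d\tau\le(8P)^{1/2}+C\delta .
\]
For small $\delta$ such points therefore lie in the fixed compact set $D:=\{P\ge\eps_3^2/32\}$. By (a), the images of $U_5$ and $\overline{D\setminus U_6}$ under $R^\circ$ are disjoint compact sets. The same holds for $R$ if $\delta$ is small. It follows that $\hat s(U_5)$ is disjoint from the closure $Z$ of $\hat s(\{|s|>0\}\setminus U_6)$.

(c) Define $v:=(V/y_0)\circ(\hat s|_{U_6})^{-1}$ on the compact set $\hat s(U_6)$, and $v:=0$ on $Z$. By (b), the two definitions agree on the intersection. Tietze's theorem extends $v$ to the simplex.
\end{proof}

We need two independent sets of signals. Let $J:=J_1\cup J_2$ be the disjoint union of two copies of $\{*,0,\dots,d+3\}$, called \emph{groups}, and define
\[
\K:=\bigl\{(f_j)_{j\in J}\ \big|\ f_j\ge0,\ \|f_j-f_j^\circ\|_{(d+1)}\le\delta\bigr\}.
\]
The set $\K$ is weak-$*$ compact. The functions $\G_If$ with $f\in\K$ are equicontinuous and bounded by $C\varrho^{-d}$. Hence $\G_I\K$ is compact in the uniform norm.

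For $f\in\K$ let $a_j$ solve
\begin{equation}\label{eq:a}
(\partial_t-\Delta)a_j=f_j-2k_0a_j^2 .
\end{equation}
Since $0\le a_j\le\G_If_j$, we can fix $k_0>0$ so small that $\|2k_0a_j^2\|_{(d+1)}\le\delta$ for all $f\in\K$. Lemma~\ref{lem:coord} then applies to each group.

We now fix the remaining parameters. Choose $\sigma\in(\frac12,1)$ with $1-\sigma<\frac d2(1-\frac1p)$. Apply Proposition~\ref{prop:sub} to the $\psi_j$ above, with
\[
F_0:=4k_0\underline a^2,\qquad r^2:=h(2\Lambda)^{-\theta_\alpha}.
\]
As $m\to\infty$ we have $h\to0$, $\Lambda=h^{o(1)}$, $r=h^{1/2+o(1)}$ and $\mu=h^{-d/2-\sigma+o(1)}$. Since $d\ge3$, we have $\frac d2+\sigma>2$. So we can fix $m$ such that
\begin{equation}\label{eq:param}
h(2\Lambda)^{\theta_\beta}\le\tfrac12,\qquad \mu h^2\ge(2\Lambda)^{\theta_\varkappa},\qquad
\mu hr^{d/p}\ge2,\qquad \mu h^{d+1}\le\tfrac12 .
\end{equation}
The line, its subsolutions $\bar c_j$ and the numbers $\Lambda,r,h,\mu$ are fixed from now on. They do not depend on $f$.

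\subsection{Discarding the surplus}

The dimers produced in \eqref{eq:a} will serve as the size $1$ of the line. Prescribed removal rates $V_i$ can force the line to follow $\bar c_j$, but Lemma~\ref{lem:coord} provides such rates only in $U_5$. Elsewhere the dimers are suppressed by a \emph{guard} $z$, which needs no signals and is itself removed where the line should operate.

\begin{lemma}\label{lem:shadow}
Let $f\in\K$ and $j\in J$, and put $a:=a_j$ and $\bar c:=\bar c_j$. There exist $K>0$ and continuous $V_0,\dots,V_{\Lambda-1}\ge0$, vanishing outside $U_5$, for which the solution of
\begin{equation}\label{eq:control}
\begin{aligned}
(\partial_t-\Lo_i)c_i&=Q_i(c)-V_ic_i+\delta_{i1}(k_0a^2-Kzc_1),\qquad1\le i<\Lambda,\\
\partial_tz&=ac_1-V_0z
\end{aligned}
\end{equation}
has $\|c-\bar c\|_{L^\infty(\Omega)}$ as small as we please.
\end{lemma}

\begin{proof}
Equations \eqref{eq:a} and \eqref{eq:control} form a triangular system. So $c$ and $z$ are bounded in $E$ independently of $K$ and the $V_i$.

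(a) Let $\varphi_\eps$ be a standard mollifier on $\R^{d+1}$, with $\eps<1$. Put $\tilde c:=\bar c*\varphi_\eps$ and
\[
D_i:=Q_i(\bar c)*\varphi_\eps-(\partial_t-\Lo_i)\tilde c_i+\delta_{i1}k_0a^2 .
\]
The $D_i$ are continuous. They are non-negative on $\Omega$, by \eqref{eq:sub} and because $k_0a^2\ge F_0$ on $U_3$. Outside $U_3$, both $\tilde c$ and the $D_i$ with $i\ge2$ vanish. Set $V_i:=D_i/(\tilde c_i+\eps)$ for $i\ge2$. Define $V_1$ by the same formula, multiplied by a cutoff that equals one on $U_4$ and vanishes outside $U_5$. Let $V_0$ equal a constant $H$ on $U_3$ and vanish outside $U_4$.

(b) We claim that $c_1\le3\eps$ outside $U_4$ if $K$ is large, whatever $H$ is. If $(x,t)\notin U_4$, then $V_0(x,\cdot)=0$ up to time $t$. Until then
\[
\partial_tc_1\le k_0a^2-Kzc_1,\qquad\partial_tz=ac_1 .
\]
Suppose that $c_1(x,t_3)=3\eps$ for some $t_3\le t$. Let $t_1<t_2$ be the last earlier times at which $c_1=\eps$ and $c_1=2\eps$. With $\bar a:=\|a\|_\infty$ we get $\eps\le k_0\bar a\int_{t_1}^{t_2}a\,d\tau$. So $z\ge\eps^2/(k_0\bar a)$ on $[t_2,t_3]$, and there
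\[
\partial_tc_1\le k_0\bar a^2-2K\eps^3/(k_0\bar a).
\]
For large $K$ this is negative, a contradiction. Fix such a $K$.

On $U_3$ we have $z\le C(e^{-H(t+3)}+H^{-1})$. Hence we can fix $H$ so that
\[
\int_{-\infty}^0\|Kz\tilde c_1(t)\|_\infty\,dt\le\eps .
\]

(c) Let $w:=c-\tilde c$. For $i\ge2$,
\[
(\partial_t-\Lo_i+V_i)w_i=Q_i(c)-Q_i(\bar c)*\varphi_\eps+\eps V_i .
\]
On $U_4$, the function $w_1$ satisfies the same equation with $V_1+Kz$ on the left and the extra term $-Kz\tilde c_1$ on the right. By (b), $|w_1|\le3\eps$ outside $U_4$ and at $t=-4$. By the maximum principle, the term $\eps V_i$ contributes at most $\eps$ to $|w_i|$, however large $V_i$ is. Also, $Q(\bar c)*\varphi_\eps-Q(\tilde c)$ is supported in $U_3$ and tends to zero uniformly as $\eps\to0$. With \eqref{eq:lip} we obtain
\[
\|w(t)\|_\infty\le o(1)+C\int_{-\infty}^t(1+|\tau|)^{-d}\|w(\tau)\|_\infty\,d\tau ,
\]
where $C$ does not depend on $\eps$. Gronwall's inequality finishes the proof.
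\end{proof}

\subsection{Autonomous stages}

We now describe a particle by its \emph{composition} $v\in\N_0^J$, which counts the input particles of each kind that it contains. Let $e_j$ be the unit vectors. A \emph{stage} consists of:
\begin{itemize}
\item a finite set $\V\subset\N_0^J\setminus2\Lambda\N_0^J$ that contains all $e_j$;
\item positive definite diagonal matrices $A_v\le I$ for $v\in\V$, with $A_{e_j}=I$;
\item reactions $v+v'$ with constant coefficients, where $v,v'\in\V$ and $v+v'\in\V\cup\{2\Lambda e_j\mid j\in J\}$.
\end{itemize}
Feed the species $e_j$ with the sources $f_j$, and let each species $v$ be lost at a constant rate $b_v\ge0$. This is a triangular system, with solution $(c_v)$. Let $g_j$ be the rate of production of $2\Lambda e_j$, and put
\[
(\mathcal Rf)_j(x,t):=\mu^{-1}g_j(rx,ht).
\]

\begin{proposition}\label{prop:stage}
There exist finitely many stages and $b_*>0$ with the following property. For each $f\in\K$, one of these stages satisfies, for all loss rates $b_v\in[0,b_*]$,
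\[
\mathcal Rf\in\K\qquad\text{and}\qquad c_{e_j}\ge\underline a\ \text{ on }U_6,\quad j\in J .
\]
\end{proposition}

\begin{proof}
Fix $f\in\K$. We construct a stage for $f$ by successive approximations, keeping at each step the strict inequalities
\begin{equation}\label{eq:good}
\|\mu^{-1}g_j(r\,\cdot,h\,\cdot)-f_j^\circ\|_{(d+1)}<\delta,\qquad\min_{U_6}a_j>\underline a,\qquad j\in J.
\end{equation}
Here $a_j$ is the density of the $j$-th input, and $g_j=Q_\Lambda(c_j)$ is the output of the $j$-th copy of the line. The output is quadratic, so $\|g_j\|_{(2d)}$ is bounded when the densities are bounded in $E$. Since $2d>d+1$, uniform convergence of such densities implies convergence of $g_j$ in $\|\cdot\|_{(d+1)}$. Thus \eqref{eq:good} survives all sufficiently small perturbations of the kind covered by Lemma~\ref{lem:tri}(ii).

By Proposition~\ref{prop:sub} and Lemma~\ref{lem:shadow}, we can choose $K_j$ and $V_{j,i}$ so that \eqref{eq:good} holds for the solutions $(c_{j,i},z_j)$ of \eqref{eq:a} and \eqref{eq:control}.

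(a) \emph{Computing the removal rates.} By Lemma~\ref{lem:coord}, $V_{j,i}=y_0v_{j,i}(\hat s)$, where we use the signals of the group that does \emph{not} contain $j$. For multi-indices $\nu\in\N_0^{d+4}$ put $\bar y_\nu:=y_0\binom{|\nu|}{\nu}\hat s^\nu$. The Bernstein polynomials of a continuous function on a simplex converge to it uniformly. Hence
\[
\sum_{|\nu|=n}v_{j,i}(\nu/n)\,\bar y_\nu\to V_{j,i}\quad\text{uniformly as }n\to\infty .
\]
Let $\iota_l$ denote the unit multi-indices. For $1\le|\nu|\le n$ define $y_\nu$ by
\begin{equation}\label{eq:y}
\partial_ty_\nu=k\Bigl(\sum_{l:\,\nu_l\ge1}s_ly_{\nu-\iota_l}-|s|y_\nu\Bigr).
\end{equation}
We claim that $y_\nu\to\bar y_\nu$ uniformly as $k\to\infty$. Indeed, $\bar y_\nu=\sum_l\hat s_l\bar y_{\nu-\iota_l}$, while $y_\nu=\mathcal T_k\sum_l\hat s_ly_{\nu-\iota_l}$, where
\[
\mathcal T_kg(x,t):=\int_{-\infty}^tk\,(|s|g)(x,\tau)\exp\Bigl(-k\int_\tau^t|s|(x,\tau')\,d\tau'\Bigr)d\tau .
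\]
The operator $\mathcal T_k$ does not increase the uniform norm. By induction on $|\nu|$, it therefore suffices to show that $\mathcal T_k\bar y_\nu\to\bar y_\nu$ uniformly. The functions $|s|$ and $\bar y_\nu\le C|s|$ are uniformly continuous, and $|s|$ is non-decreasing in $t$. Where $|s|\le\eps$, both $\bar y_\nu$ and $\mathcal T_k\bar y_\nu$ are at most $C\eps$. Where $|s|\ge\eps$, the weight in $\mathcal T_k$ concentrates uniformly at $\tau=t$, with total mass tending to one. This proves the claim.

So we can fix $n$, and then $k$, such that \eqref{eq:good} still holds after $V_{j,i}$ is replaced by $\sum_{|\nu|=n}v_{j,i}(\nu/n)y_\nu$. After this replacement, \eqref{eq:signals}, \eqref{eq:a}, \eqref{eq:control} and \eqref{eq:y} form a triangular system with constant coefficients.

(b) \emph{Turning it into a coagulation system.} Let $0<\eps<1$. We use the following classes of particles. The last four rows are present once for each group.
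\[
\begin{array}{lll}
\text{class}&\text{compositions}&\text{total density}\\ \hline
\mathsf A_j&e_j&a_j\\
\mathsf C_{j,i},\ 1\le i<\Lambda&2ie_j&c_{j,i}\\
\mathsf Z_j&3e_j,\,5e_j,\,7e_j,\dots&\eps z_j\\
\mathsf S_l,\ l\ge1&\pi_l:=e_0+e_l&\eps s_l\\
\mathsf S_0&\pi_0:=2e_0+e_1&\eps^2s_0\\
\mathsf Y_0&e_*+\pi_1&\eps^2y_0\\
\mathsf Y_\nu,\ 1\le|\nu|\le n+1\quad&e_*+\pi_1+\sum_l\nu_l\pi_l+w\quad&\eps^3y_\nu
\end{array}
\]
The \emph{load} $w$ is zero if $|\nu|<n$. Otherwise it is a possibly empty sum of compositions of $\mathsf C$- and $\mathsf Z$-particles of the other group.

For each $j$, the $\mathsf C_{j,i}$ react with each other as in the line, with final product $2\Lambda e_j$. The other reactions, with their total rates, are
\[
\begin{array}{ll@{\qquad}ll}
\mathsf A_j+\mathsf A_j\to\mathsf C_{j,1},&k_0a_j^2;&
\mathsf A_j+\mathsf C_{j,1}\to\mathsf Z_j,&\eps a_jc_{j,1};\\[2pt]
\mathsf A_0+\mathsf A_l\to\mathsf S_l\ \ (l\ge1),&\eps a_0a_l;&
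\mathsf A_0+\mathsf S_1\to\mathsf S_0,&\eps^2a_0s_1;\\[2pt]
\mathsf A_*+\mathsf S_1\to\mathsf Y_0,&\eps^2a_*s_1;&
\mathsf Y_\nu+\mathsf S_l\to\mathsf Y_{\nu+\iota_l}\ \ (|\nu|\le n),&\eps^3ky_\nu s_l,
\end{array}
\]
all within one group, together with the \emph{absorptions}
\[
\begin{array}{ll}
\mathsf Z_j+\mathsf C_{j,1}\to\mathsf Z_j,\qquad&K_jz_jc_{j,1};\\[2pt]
\mathsf Y_\nu+\mathsf C_{j,i}\to\mathsf Y_\nu,&v_{j,i}(\nu/n)y_\nu c_{j,i};\\[2pt]
\mathsf Y_\nu+\mathsf Z_j\to\mathsf Y_\nu,&\eps v_{j,0}(\nu/n)y_\nu z_j .
\end{array}
\]
In the last two, $|\nu|=n$ and $j$ belongs to the other group. All members of a class have the same rate constant, namely the listed rate divided by the two total densities. In every reaction the compositions add. We give $\mathsf A_j$ the matrix $I$, $\mathsf C_{j,i}$ the matrix $(1-\eps)A_i+\eps I$, and all other classes the matrix $\eps I$.

The classes are disjoint. The $\mathsf A$-, $\mathsf C$- and $\mathsf Z$-compositions are distinct multiples of single unit vectors. The $\mathsf S$-compositions have two non-zero coordinates, and the $\mathsf Y$-compositions have at least three. No coordinate of a load equals $1$, so the group of a $\mathsf Y$-particle is the unique group whose $*$-coordinate is $1$. The index $\nu$ is then determined, because the $\pi_l$ are linearly independent. Moreover, no listed composition lies in $2\Lambda\N_0^J$, since each has a coordinate that is odd or lies strictly between $0$ and $2\Lambda$.

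An absorption does not change the total density of the absorbing class. Therefore $(a,c,z,s,y)$ solves a closed triangular system whose gain coefficients do not depend on $\eps$. The classes with $|\nu|=n+1$ do not react and may be left out of it. This system differs from that of (a) only in the matrices and in quadratic loss terms that carry a factor $\eps$ or $\eps^2$. By Lemma~\ref{lem:tri}, \eqref{eq:good} holds for a small $\eps$, which we now fix.

(c) \emph{Making it finite.} Let the members of $\mathsf Z_j$ with composition $ie_j$, $i>H$, stop absorbing. Do the same for the members of $\mathsf Y_\nu$ whose load has coordinate sum $|w|>H$. These particles still take part in all their other reactions. Only finitely many compositions can now be formed, so we have a stage.

The class totals remain bounded in $E$ independently of $H$. Let $z_j^{(1)}$ and $y_\nu^{(1)}$ be the totals weighted with $i$ and with $|w|$, respectively. For $|\nu|=n$,
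\[
(\partial_t-\eps\Delta)z_j^{(1)}\le C(a_j+z_j)c_{j,1},\qquad
(\partial_t-\eps\Delta)y_\nu^{(1)}\le Cy_\nu\sum_j\Bigl(z_j^{(1)}+\sum_ic_{j,i}\Bigr),
\]
with $C$ independent of $H$. By \eqref{eq:green}, these moments are at most $C\varrho^{-d}$. So the density of particles that have stopped absorbing is at most $CH^{-1}\varrho^{-d}$. The totals thus solve the system of (b) up to terms with $\|R\|_{(d)}\le C/H$. By Lemma~\ref{lem:tri}(ii), \eqref{eq:good} holds for large $H$.

(d) \emph{Compactness.} We apply Lemma~\ref{lem:tri} once more, now to this stage. It gives $\eps_f>0$ such that \eqref{eq:good} holds for all $f'\in\K$ with $\|\G_I(f'-f)\|_\infty<\eps_f$ and all loss rates in $[0,\eps_f]$. Finitely many of these balls cover the compact set $\G_I\K$. We keep the corresponding stages and let $b_*$ be the least of the corresponding $\eps_f$.
\end{proof}

\section{The blow-up}\label{sec5}

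\begin{proof}[Proof of Theorem~\ref{thm:blow}]
(a) \emph{Sizes.} Let $\V_*$ be the union of the sets $\V$ of the finitely many stages in Proposition~\ref{prop:stage}. Since $\V_*\cap2\Lambda\N_0^J=\emptyset$, the sets $(2\Lambda)^n\V_*$, $n\ge0$, are disjoint. Let $\V_\infty$ be their union.

For $(\xi_j)\in[1,2]^J$, assign to $v$ the size $\xi_v:=\sum_jv_j\xi_j$. An equality $(2\Lambda)^n\xi_v=\xi_{v'}$ with $v,v'\in\V_*$ is possible only for bounded $n$. So $v\mapsto\xi_v$ is injective on $\V_\infty$ if $(\xi_j)$ avoids finitely many hyperplanes. We fix such a vector. The sizes then form finitely many geometric progressions with a common ratio. Hence, for small $\eps$, the intervals
\[
I_v':=[(1-\eps)\xi_v,(1+2\eps)\xi_v]\supset I_v:=[\xi_v,(1+\eps)\xi_v],\qquad v\in\V_\infty,
\]
are disjoint for different $v$, and their union meets $(0,\eta)$ in a set of measure at most $C\eps\eta$. Note that $I_v+I_{v'}=I_{v+v'}$.

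Choose smooth probability densities $\phi_j$ supported in $I_{e_j}$. Let $\phi_v$ be the convolution of $v_j$ copies of each $\phi_j$. Then $\phi_v$ is supported in $I_v$, and $\phi_v*\phi_{v'}=\phi_{v+v'}$.

Choose a smooth $\beta$ that satisfies \eqref{eq:power} and is constant on each $I_v$. If $\eps$ is small, there is a smooth function $0\le\gamma_0\le1$ that vanishes on all $I_v'$ and satisfies $\int_0^\eta\xi\gamma_0\,d\xi\ge\eta^2/4$ for all $\eta$. Put
\[
\gamma(\xi,\eta):=\frac{\eta\,\gamma_0(\xi)\one_{\{\xi<\eta\}}}{\int_0^\eta\xi'\gamma_0(\xi')\,d\xi'} .
\]
This kernel satisfies \eqref{eq:gamma} and $\gamma\le4/\eta$.

(b) \emph{The cascade.} For $\tau_0,N_0>0$ put
\[
\tau_n:=\tau_0h^n,\qquad r_n:=\tau_0^{1/2}r^n,\qquad N_n:=N_0(\mu h)^n .
\]
By \eqref{eq:param}, we can fix $\tau_0$ so small that $b_v^{(n)}:=\tau_n\beta((2\Lambda)^n\xi_v)\le b_*$ for all $n\ge0$ and $v\in\V_*$.

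Let $f^{(0)}:=f^\circ$. Given $f^{(n)}\in\K$, take the stage supplied by Proposition~\ref{prop:stage}. Denote its set of compositions by $\V_n$, and its solution with the loss rates $b^{(n)}_v$ by $c^{(n)}$. Put
\[
f^{(n+1)}:=\one_{\{h^{n+1}t>-7\}}\,\mathcal Rf^{(n)} .
\]
Since $h\le\frac12$, the reference source vanishes wherever the indicator does. So $f^{(n+1)}\in\K$ and the recursion continues. As there are only finitely many stages, $c_v^{(n)}\le C\varrho^{-d}$ with $C$ independent of $n$.

For $v\in\V_n$ and $t_0:=-7\tau_0\le t<0$ define
\[
c_{(2\Lambda)^nv}(x,t):=N_n\,c_v^{(n)}(x/r_n,t/\tau_n).
\]
Because $N_{n+1}/\tau_{n+1}=\mu N_n/\tau_n$, in these variables the source of stage $n+1$ is exactly the output of stage $n$. The source of stage $0$ vanishes for $t\ge t_0$. So the functions $c_v$ solve a closed infinite system of coagulation, diffusion and loss. Its loss rates are $\beta(\xi_v)$. Its matrices and rate constants are those of stage $n$, multiplied respectively by
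\begin{equation}\label{eq:factors}
\frac{r_n^2}{\tau_n}=(2\Lambda)^{-n\theta_\alpha}\qquad\text{and}\qquad
\frac1{N_n\tau_n}\le\frac{(2\Lambda)^{-n\theta_\varkappa}}{N_0\tau_0}.
\end{equation}
Denote the resulting matrices and rate constants by $\alpha_v$ and $k_{vv'}$.

(c) \emph{The coefficients and the datum.} Let $\chi_v$ be smooth cutoffs, supported in $I_v'$ and equal to one on $I_v$. With sums over the compositions used in (b), put
\begin{gather*}
\alpha:=\sum_v\chi_v\alpha_v+\Bigl(1-\sum_v\chi_v\Bigr)(1+\xi)^{-\theta_\alpha}I,\qquad
\varkappa(\xi,\eta):=\sum_{v,v'}(1+\delta_{vv'})k_{vv'}\chi_v(\xi)\chi_{v'}(\eta),\\
u^\sharp(x,\xi,t):=\sum_vc_v(x,t)\phi_v(\xi).
\end{gather*}
The sums are locally finite. The sizes in stage $n$ are comparable to $(2\Lambda)^n$, and only finitely many different stages occur. So \eqref{eq:factors} gives \eqref{eq:power} if $N_0$ is large. From $\phi_v*\phi_{v'}=\phi_{v+v'}$ we get
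\[
u^\sharp_t=\mathcal Au^\sharp-\beta u^\sharp+\mathcal C(u^\sharp),\qquad t_0\le t<0 .
\]

We take $t_0$ as the initial time, so that $T=7\tau_0$, and we set $u_0:=u^\sharp(t_0)$. Only stage $0$ contributes to $u_0$. Its densities are a bounded solution of a uniformly parabolic system with quadratic nonlinearity and $C_c^\infty$ sources, started from zero at a finite time. So they are Schwartz functions of $x$, and $u_0$ is as claimed. For each $n$ the first $n$ stages form a closed finite parabolic system, so $u^\sharp$ is smooth.

(d) \emph{Bounds before the blow-up.} Fix $t_1<0$. Let $D_n$ be the sum over the species of stage $n$ of $\sup_{t_0\le t\le t_1}\|c_v(t)\|_{L^1\cap L^\infty}$. Since $r_n^2\le\tau_n$, these densities are at most $CN_n\tau_n^d(|x|^2+|t|)^{-d}$. By \eqref{eq:param}, $D_n\le C2^{-n}$. Dropping the losses in Duhamel's formula gives $D_n\le C(D_{n-1}^2+D_n^2)$ for $n\ge1$. Hence $D_n\le2CD_{n-1}^2$ for large $n$, and $D_n$ decays faster than every exponential. It follows that all $\xi$-moments of $U^\sharp(\xi,t):=\|u^\sharp(\cdot,\xi,t)\|_{L^1\cap L^\infty}$ are bounded on $[t_0,t_1]$.

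It remains to add the fragments. Let $u^\flat$ be the increasing limit of the iterates $u_0^\flat:=0$,
\[
(\partial_t-\mathcal A+\beta)u^\flat_{k+1}=\mathcal B^+(u^\sharp+u^\flat_k),\qquad u^\flat_{k+1}(t_0)=0 .
\]
Their norms in $L^1\cap L^\infty(\R^d)$ are dominated by the solutions of $(\partial_t+\beta)U_{k+1}=\mathcal B^+(U^\sharp+U_k)$, with $U_0=0$ and zero initial values. For $\ell\ge7$ we have $\int\xi^\ell\gamma\,d\xi\le\frac12\eta^\ell$, and so
\[
\int\xi^\ell U_{k+1}(t)\,d\xi+\int_{t_0}^t\!\!\int\xi^\ell\beta U_{k+1}\,d\xi\,d\tau
\le\frac12\int_{t_0}^t\!\!\int\xi^\ell\beta(U^\sharp+U_k)\,d\xi\,d\tau .
\]
Thus the moments of order $\ell\ge7$ are bounded on $[t_0,t_1]$, uniformly in $k$. The zeroth moments are bounded too, since $\frac d{dt}\int U_{k+1}\le4\int\beta(U^\sharp+U_k)\le C(1+\int U_k)$.

The function $u^\flat$ vanishes on all $I_v'$, so it does not coagulate. Therefore $u:=u^\sharp+u^\flat$ solves \eqref{eq:main} and has the bounds claimed in (i). These bounds allow us to integrate \eqref{eq:mild} against $\xi\,d\xi\,dx$, which gives conservation of mass.

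(e) \emph{Blow-up.} Let $u$ be any mild solution with datum $u_0$. On the intervals $I_v'$ there is no gain from fragmentation. A coagulation can produce a size in some $I_v'\setminus I_v$ only if one of the two partners also has its size in such a set. That partner is smaller by at least $1-\eps$. By induction on the size, $u=0$ on all $I_v'\setminus I_v$.

Consequently the functions $\int_{I_v}u\,d\xi$ solve the system of (b) in mild form, with the same initial values as the $c_v$. They are bounded, again by induction on the size. Uniqueness for the closed finite system formed by the first $n$ stages gives $\int_{I_v}u\,d\xi=c_v$.

By Proposition~\ref{prop:stage}, we therefore have $N\ge\underline aN_n$ on $[-r_n,r_n]^d$ for $-\tau_n\le t<0$. For these $t$, \eqref{eq:param} yields
\[
\|N(t)\|_{L^p(\R^d)}\ge\underline aN_nr_n^{d/p}\ge C^{-1}2^n .
\]
This proves (ii). There is no continuation past $T$, because $\|N\|_{L^p}\le\|u\|_{X^1_1}+\|u\|_{X^2_1}$.
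\end{proof}

\begin{remark}
The numbers $\xi_j$ in step (a) may be taken rational. After a change of the unit of size, all $\xi_v$ are then integers. For $\beta_0=\theta_\alpha=0$, the functions $c_v$ solve the discrete Smoluchowski equation with a bounded kernel and constant uniformly elliptic diffusion matrices. So the discrete model also blows up, from data that contain finitely many sizes.
\end{remark}

\section{Global solutions in low dimensions}\label{sec6}

We use Aronson's estimate \cite{Ar}. If $a$ is measurable and symmetric and $C_0^{-1}I\le a\le C_0I$, then the heat kernel of $\nabla^Ta\nabla$ is non-negative, has unit integral in each variable, and is at most $C_1\Gamma_t(x-y)$. Here $\Gamma_t(x):=(\pi C_1t)^{-d/2}e^{-|x|^2/(C_1t)}$, and $C_1$ depends only on $d$ and $C_0$.

\begin{proof}[Proof of Theorem~\ref{thm:glob}]
(a) By Aronson's estimate, $S(t)$ is uniformly bounded on $Y:=X^1_1\cap X^\infty_1$. By \eqref{eq:gamma} and \eqref{eq:bdd}, $\mathcal B$ is bounded on $Y$ and $\mathcal C$ is Lipschitz on bounded subsets of $Y$. The contraction principle gives a unique maximal solution of \eqref{eq:mild}, which continues as long as its norm in $Y$ stays bounded. It is non-negative, as one sees by adding a large multiple of $u$ to both sides of the equation before iterating. Fubini's theorem gives conservation of mass.

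Suppose that the maximal time $T$ is finite, and put $M:=\int(1+\xi)u\,d\xi$. Since $\int\mathcal C^-(u)\,d\xi=2\int\mathcal C^+(u)\,d\xi$,
\[
\|N(t)\|_1+\int_0^t\|\mathcal C^+(u)\|_{X^1_0}\,d\tau\le\|N(0)\|_1+C\int_0^t\|M\|_1\,d\tau .
\]
With conservation of mass and Gronwall's inequality, this gives $\sup_{t<T}\|M(t)\|_1<\infty$ and
\begin{equation}\label{eq:R}
R:=\int_0^\infty\bigl[\mathcal C^+(u)+\mathcal B^+u\bigr]d\xi\in L^1(\R^d\times(0,T)).
\end{equation}
Also $R\le C(N^2+M)$. Dropping the loss terms, we get for $0\le s<t<T$
\begin{align}
N(t)&\le C\Gamma_{t-s}*N(s)+C\int_s^t\Gamma_{t-\tau}*R(\tau)\,d\tau,\label{eq:N}\\
M(t)&\le C\Gamma_{t-s}*M(s)+C\int_s^t\Gamma_{t-\tau}*[(1+N)M](\tau)\,d\tau .\label{eq:M}
\end{align}

(b) Since $d\le2$, we have $\|\Gamma_\tau\|_\infty\le C/\tau$ for $\tau\le1$. Let $0<\eps<1$. By \eqref{eq:R}, there is $t_\eps<T$ with $\int_{t_\eps}^T\|R\|_1\,dt\le\eps$. By \eqref{eq:N}, each $N(s)$ with $s<T$ is then at most a constant $C_\eps$ plus a function with $L^1$ norm at most $C\eps$. Hence
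\begin{equation}\label{eq:small}
\|\Gamma_\tau*N(s)\|_\infty\le C_\eps+C\eps/\tau,\qquad s<T,\quad0<\tau\le1 .
\end{equation}

(c) Fix $T'<T$, and put $H:=1+\sup_{t\le T'}\|N(t)\|_\infty$ and $H_1:=\sup_{t\le T'}\|M(t)\|_\infty$. The constants below do not depend on $T'$, and only $C_\eps$ depends on $\eps$. With $s=(t-\tau)_+$, inequality \eqref{eq:M} gives $H_1\le C/\tau+C\tau HH_1$ for $0<\tau\le1$. The choice $\tau=1/(2CH)$ yields $H_1\le CH$. In the same way, \eqref{eq:N} and \eqref{eq:small} now give
\[
H\le C_\eps+C\eps/\tau+C\tau H^2 .
\]
Taking $\tau=\sqrt\eps/H$, we obtain $H\le C_\eps+C\sqrt\eps\,H$. For small $\eps$ this bounds $H$, and then $H_1$, independently of $T'$. This contradicts the maximality of $T$.
\end{proof}

\section{Conclusion}\label{sec7}

For bounded rates and uniformly elliptic diffusion matrices, two is the largest dimension in which \eqref{eq:main} is always globally solvable. Both halves of this statement reflect the quantity $nr^{2-d}$. In the plane, a singularity needs a definite number of collisions at every scale, and only finitely many are available in total. For $d\ge3$ a vanishing number suffices, and anisotropic diffusion can bring the particles together efficiently enough. Power-law bounds on the rates do not prevent this. A global theory in three dimensions must therefore use structure of the coefficients, such as the scalar form of the diffusion assumed in \cite{Bo,No,Sh}.

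Our coefficients are designed for the purpose. The kernel vanishes for most pairs of sizes, $\alpha$ is not monotone in the size, and the ellipticity constant comes from compactness and is not explicit. We make no claim about particular physical kernels or about weak anisotropy. The solution conserves mass up to the blow-up time. We do not know whether bounded kernels and uniformly elliptic diffusion matrices can also cause a loss of mass.

\end{document}
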